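# Milestoning arbitrary Markov-jump dynamics: A dwell–transition inequality, realizability, and hidden dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milestoning turns a Markov-jump process into a semi-Markov process whose waiting times are sums of independent dwell and transition-path times. We prove that the laws of these two times nevertheless constrain each other. One inequality, valid for any hidden topology and any driving, relates the mean and variance of the transition time to the mean dwell times and to the entropy production hidden in the transition. Without hidden dissipation, narrowly distributed transition times require exponentially long dwell times, and we determine the threshold exactly. For networks of two-terminal links without hidden dissipative cycles, we obtain a necessary and sufficient spectral condition for given splitting probabilities, mean dwell times, and transition-time means and variances to be realizable. With hidden dissipation, the inequality strengthens the milestoning estimator of entropy production by a term that is optimal up to an explicit remainder. In an example with a time-reversal symmetric record, it recovers a fraction of the dissipation arbitrarily close to one.

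## I. Introduction

Molecular motors, enzymes and folding biopolymers are commonly modeled as Markov-jump processes, of which an experiment resolves only a few states [1]. Milestoning [2–4] describes such a record by the most recently visited observable state. This produces a semi-Markov process, whose thermodynamic interpretation requires care because milestoning does not commute with time reversal [3,5].

Schwarz, Hartich and Godec recently developed this description for jump processes [6]. Their main result splits each waiting time into independent dwell and transition times. They establish three symmetries: dwell times do not depend on the next state, transition times have the same law in both directions (see also [7]), and splitting probabilities encode the entropy production. The theory assumes that each hidden state connects exactly two milestones and that all paths between these have the same affinity. An extension to parallel mechanisms recovers the dissipation if the mechanisms are resolved. Two questions remain. Which dwell and transition statistics can occur together? And what do they reveal about dissipation when the assumptions fail?

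Existing results address parts of the second question. Comparing forward and backward excursions bounds the dissipation [8–10], but gives zero for a time-symmetric record. Bounds that survive in that case use the variance [11] or the shape [12] of the sojourn-time distribution of a lumped state, or a numerical optimization over hidden networks [13]. Uncertainty relations for first-passage times [14,15] are also related. Transition paths, however, are conditioned on success, and this can make their duration precise even in equilibrium. For one-dimensional diffusion, their coefficient of variation is known to be bounded from *above* by one [16].

In this work we bound it from below, for every finite network, in terms of the dwell times and the hidden dissipation. Under the assumptions of Ref. [6] this gives a fourth constraint. We prove that it completes the three symmetries at the level of splitting probabilities, mean dwell times, and the first two moments of the transition times. Outside these assumptions it gives a nearly optimal estimator of the dissipation that the splitting probabilities miss. The preparatory identities in Sec. B are standard. The inequality and its consequences are, to our knowledge, new.

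## Results

### A. Setup

We consider an irreducible Markov-jump process on a finite set $\Omega=\Omega_{\rm obs}\cup\Omega_{\rm hidden}$ with at least two observed states, the milestones. Its rates satisfy $w_{x\to y}>0$ if and only if $w_{y\to x}>0$. We write $\pi_x$ for the stationary distribution and $F_{xy}=\pi_xw_{x\to y}$ for the stationary flux. The entropy production rate is [17]

$$\dot\sigma=\sum_{x\ne y}F_{xy}\ln\frac{F_{xy}}{F_{yx}} .$$

The letters $i,j,k,l$ denote milestones and $\alpha,\beta$ denote hidden states. The observer records when the system is in each milestone.

An *excursion* is a path that starts and ends at milestones and visits only hidden states in between. It is *returning* if its endpoints coincide. Otherwise it is a *transition path*, and its duration is the transition time $\delta t$. Direct jumps have $\delta t=0$. The dwell time $\tau$ runs from the end of one transition path to the start of the next.

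Transitions $i\to j$ occur with stationary frequency $\dot n_{j|i}$. We set $\dot n_i=\sum_{j\ne i}\dot n_{j|i}$, so that the splitting probabilities are $\phi_{j|i}=\dot n_{j|i}/\dot n_i$.

Unless stated otherwise, the hidden network is arbitrary. The *class of Ref. [6]* consists of the networks with two further properties:

- **(i)** Each connected component of hidden states is adjacent to exactly two milestones.
- **(ii)** For each pair $i,j$, the affinity $\sum\ln(w_{x\to y}/w_{y\to x})$ is the same along all transition paths $i\to j$.

### B. Milestoning an arbitrary network

#### 1. Dwell and transition times

Let $\mathbf W$ be the generator restricted to the hidden states, with $W_{\alpha\beta}=w_{\alpha\to\beta}$ off the diagonal and minus the total escape rates on it. Per unit time spent in the microstate $i$, excursions to $l$ start at a duration-resolved rate $K_{l|i}(t)$ with Laplace transform

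$$\tilde K_{l|i}(s)=w_{i\to l}+\sum_{\alpha,\beta}w_{i\to\alpha}\big[(s\mathbf I-\mathbf W)^{-1}\big]_{\alpha\beta}\,w_{\beta\to l},$$

where $w_{i\to i}=0$. The process renews at every return to $i$. Summing the geometric series of returns gives the joint density of waiting time and next milestone,

$$\tilde\wp_{j|i}(s)=\frac{k_i}{s+k_i+\tilde K_{i|i}(0)-\tilde K_{i|i}(s)}\times\frac{\tilde K_{j|i}(s)}{k_i},\qquad k_i=\sum_{l\ne i}\tilde K_{l|i}(0).\tag{1}$$

The first factor describes the dwell time and the second the transition. The factorization of Refs. [3,6] thus needs neither (i) nor (ii).

#### 2. Entropy production hidden in transition paths

Let $\mathcal N(\gamma)$ be the stationary frequency of the excursion with state sequence $\gamma$, and let $\bar\gamma$ be the reversed sequence. The escape rates of the interior states cancel in the ratio of the two frequencies, so

$$\frac{\mathcal N(\gamma)}{\mathcal N(\bar\gamma)}=\prod_{(x\to y)\in\gamma}\frac{F_{xy}}{F_{yx}}.\tag{2}$$

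Every jump belongs to exactly one excursion, whence $\dot\sigma=\sum_\gamma\mathcal N(\gamma)\ln[\mathcal N(\gamma)/\mathcal N(\bar\gamma)]$. We define the hidden entropy production per transition as the relative entropy

$$S_{j|i}=\sum_{\gamma:\,i\to j}\frac{\mathcal N(\gamma)}{\dot n_{j|i}}\ln\frac{\mathcal N(\gamma)/\dot n_{j|i}}{\mathcal N(\bar\gamma)/\dot n_{i|j}}\ \ge 0.\tag{3}$$

Grouping excursions by their endpoints and using $\sum_j\dot n_{j|i}=\sum_j\dot n_{i|j}$ gives

$$\dot\sigma=\dot\sigma_{\rm mil}+\sum_{i\ne j}\dot n_{j|i}S_{j|i}+\dot\sigma_{\rm ret},\qquad \dot\sigma_{\rm mil}=\sum_{i\ne j}\dot n_{j|i}\ln\frac{\phi_{j|i}}{\phi_{i|j}}.\tag{4}$$

Here $\dot\sigma_{\rm mil}$ is the estimator of Ref. [6]. The contribution $\dot\sigma_{\rm ret}$ of returning excursions is non-negative because their set is closed under reversal. By Eq. (2), property (ii) implies $S_{j|i}=0$.

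### C. The dwell–transition inequality

#### 1. Main result

Fix $i\ne j$ with $\dot n_{j|i}>0$, and define

$$T_{ij}=\sqrt{\frac{\langle\tau\rangle_i\langle\tau\rangle_j}{\phi_{j|i}\,\phi_{i|j}}},\qquad f(Z)=Z-1-\ln Z\ \ge0.\tag{5}$$

The time $T_{ij}$ is the geometric mean of the dwell time spent in $i$ per transition $i\to j$ and that spent in $j$ per transition $j\to i$. We will prove that, **for every network and every $\varepsilon>0$,**

$$\boxed{\ \langle\delta t\rangle_{j|i}\ \le\ \varepsilon\,T_{ij}+\sqrt{\tfrac12\operatorname{Var}_{j|i}(\delta t)\,\big[S_{j|i}+f(\varepsilon^2)\big]}\ }\tag{6}$$

This is our main result. It says that a precise transition time requires long dwell times or hidden dissipation.

The proof bounds the variance by a sum over edges, converts each edge term into an integral, and bounds the integrand by a total derivative. It uses the reactive fluxes of transition path theory [18], the device of treating edges as continuous wires [19], and the calibration method of the calculus of variations.

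#### 2. Committors and reactive fluxes

Let $h_k(\alpha)$ be the probability that the next milestone visited from $\alpha$ is $k$. Let $g_k(\alpha)$ be the stationary probability that the previous one was $k$. On milestones we set $h_k(l)=g_k(l)=\delta_{kl}$. At hidden states,

$$\sum_yF_{\alpha y}[h_k(y)-h_k(\alpha)]=0=\sum_yF_{y\alpha}[g_k(y)-g_k(\alpha)].$$

Jumps $x\to y$ within excursions $k\to l$ have flux and net current

$$R^{kl}_{xy}=g_k(x)F_{xy}h_l(y),\qquad J^{kl}_{xy}=R^{kl}_{xy}-R^{kl}_{yx}.\tag{7}$$

The committor equations and stationarity imply $\sum_yJ^{kl}_{\alpha y}=0$.

Let $\mathcal H$ be the union of the hidden components adjacent to both $i$ and $j$. If it is empty, then $\delta t=0$ and Eq. (6) is trivial. Otherwise $g_i,g_j,h_i,h_j$ are all positive on $\mathcal H$.

Let $\mathcal E$ be the set of edges within $\mathcal H\cup\{i,j\}$, oriented so that $i$ is always a tail and $j$ always a head. Transition paths between $i$ and $j$ use only these edges. For $k,l\in\{i,j\}$ the current $J^{kl}$ vanishes on edges to third milestones, so its restriction to $\mathcal E$ is conserved at each state of $\mathcal H$.

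We abbreviate $\dot n=\dot n_{j|i}$, $\dot n'=\dot n_{i|j}$ and $R=R^{ij}$, and set

$$\nu_\alpha=\pi_\alpha g_i(\alpha)h_j(\alpha),\qquad Q_k=\sum_{\alpha\in\mathcal H}\pi_\alpha g_k(\alpha)h_k(\alpha).$$

The fraction of time spent on transition paths $i\to j$ is $\sum_{\alpha\in\mathcal H}\nu_\alpha=\dot n\langle\delta t\rangle_{j|i}$. The fraction spent dwelling in $k$ is

$$\dot n_k\langle\tau\rangle_k=\pi_k+\sum_{\alpha\in\Omega_{\rm hidden}}\pi_\alpha g_k(\alpha)h_k(\alpha)>Q_k.\tag{8}$$

Consequently,

$$\bar T_{ij}\equiv\sqrt{Q_iQ_j/(\dot n\dot n')}<T_{ij}.\tag{9}$$

We prove the stronger version of Eq. (6) with $\bar T_{ij}$ in place of $T_{ij}$.

#### 3. The variance as a sum over edges

After its first jump, a transition path is a Markov process with rates $w_{\alpha\to y}h_j(y)/h_j(\alpha)$. Let $m_\alpha$ be its mean remaining duration from $\alpha$, with $m_j=0$. Multiplying the backward equation for $m$ by $\nu_\alpha$ gives

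$$\sum_yR_{\alpha y}(m_\alpha-m_y)=\nu_\alpha.\tag{10}$$

The process $m_{x(t)}+t$, stopped at $j$, is a martingale with final value $\delta t$. Given the starting state, its variance is the mean sum of its squared jumps. Randomness in the starting state only adds variance. Hence

$$\dot n\operatorname{Var}_{j|i}(\delta t)\ge\sum_{(x,y)\in\mathcal E,\ x\ne i}(R_{xy}+R_{yx})(m_x-m_y)^2 .\tag{11}$$

Now multiply Eq. (10) by arbitrary numbers $u_\alpha$, set $u_j=0$, and sum over $\alpha$. The Cauchy–Schwarz inequality and Eq. (11) yield

$$\Big(\sum_{\alpha\in\mathcal H}u_\alpha\nu_\alpha\Big)^2\le\dot n\operatorname{Var}_{j|i}(\delta t)\sum_{(x,y)\in\mathcal E,\ x\ne i}\frac{(u_xR_{xy}-u_yR_{yx})^2}{R_{xy}+R_{yx}}.\tag{12}$$

To choose $u_\alpha$, introduce

$$\lambda_i=\varepsilon\sqrt{\frac{\dot nQ_j}{\dot n'Q_i}},\qquad\lambda_j=\varepsilon\sqrt{\frac{\dot nQ_i}{\dot n'Q_j}},\qquad X_\alpha=\lambda_i\frac{h_i(\alpha)}{h_j(\alpha)},\qquad Y_\alpha=\lambda_j\frac{g_j(\alpha)}{g_i(\alpha)}.$$

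We take $u_\alpha=u(X_\alpha,Y_\alpha)$, with $u$ defined for $X,Y>0$ in the following table, where $Z=XY$. The functions $\Phi_0,\Phi_1,\Phi_2$ are needed in the next step.

| Region | $u$ | $\Phi_0$ | $\Phi_1$ | $\Phi_2$ |
|---|---|---|---|---|
| I: $X\ge1,\ Z\le1$ | $\frac{1-Z}{2X}$ | $0$ | $0$ | $-\ln Z$ |
| II: $X\le1,\ Y\le1$ | $1-\frac{X+Y}{2}$ | $f(X)-\frac{(1-X)^2}{2}$ | $f(1/X)$ | $1-X-\ln Y$ |
| III: $Y\ge1,\ Z\le1$ | $\frac{1-Z}{2Y}$ | $f(Z)-2u^2$ | $\frac{1-Z}{X}+\ln Z$ | $\frac{1-Z}{Y}$ |
| IV: $Z\ge1$ | $0$ | $0$ | $0$ | $0$ |

The entries agree on common boundaries, so all four functions are continuous. Moreover $0\le u\le1$, and the inequality of arithmetic and geometric means gives $u\ge1-(X+Y)/2$ everywhere. Therefore

$$\sum_{\alpha\in\mathcal H}u_\alpha\nu_\alpha\ge\dot n\langle\delta t\rangle_{j|i}-\tfrac12(\lambda_iQ_i+\lambda_jQ_j)=\dot n\big(\langle\delta t\rangle_{j|i}-\varepsilon\bar T_{ij}\big).\tag{13}$$

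#### 4. Interpolation along an edge

On an edge $(x,y)\in\mathcal E$ define, for $k\in\{i,j\}$ and $0\le z\le1$,

$$H_k=(1-z)h_k(x)+z\,h_k(y),\qquad G_k=(1-z)g_k(x)F_{xy}+z\,g_k(y)F_{yx}.$$

These functions are positive for $0<z<1$. Denoting $z$-derivatives of functions by primes, their Wronskians are the constant currents,

$$G_kH_l'-G_k'H_l=J^{kl}_{xy}.\tag{14}$$

We set $X=\lambda_iH_i/H_j$ and $Y=\lambda_jG_j/G_i$, which equal $X_\alpha$ and $Y_\alpha$ at a hidden endpoint $\alpha$. We further set

$$\rho=G_iH_j,\qquad v=\Big(\ln\frac{H_j}{G_i}\Big)',\qquad a=v+\frac{X'}{X}=\Big(\ln\frac{H_i}{G_i}\Big)',\qquad b=v-\frac{Y'}{Y}=\Big(\ln\frac{H_j}{G_j}\Big)'.$$

Dropping edge subscripts, Eq. (14) gives

$$\rho v=J^{ij},\qquad\rho Xa=\lambda_iJ^{ii},\qquad\rho Yb=\lambda_jJ^{jj}.\tag{15}$$

Since $X$, $Y$ and $Z$ are rational in $z$, the edge splits into finitely many intervals, each lying in one region of the table. Thus $u$ and the $\Phi$'s are continuous and piecewise smooth along it.

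Suppose $x\ne i$, so that $H_j>0$ on $[0,1]$. We have $R_{xy}=G_i(0)H_j(1)$ and $R_{yx}=G_i(1)H_j(0)$. Using $(uG_i/H_j)'=-(G_i/H_j)(uv-u')$ in the first identity below, and elementary integration in the second,

$$u_xR_{xy}-u_yR_{yx}=H_j(0)H_j(1)\int_0^1\frac{G_i}{H_j}(uv-u')\,{\rm d}z,\qquad\int_0^1\frac{G_i}{H_j^3}\,{\rm d}z=\frac{R_{xy}+R_{yx}}{2H_j(0)^2H_j(1)^2}.$$

The Cauchy–Schwarz inequality then gives

$$\frac{(u_xR_{xy}-u_yR_{yx})^2}{R_{xy}+R_{yx}}\le\frac12\int_0^1\rho\,(uv-u')^2\,{\rm d}z.\tag{16}$$

The functions in the table are constructed to satisfy the pointwise inequality

$$(uv-u')^2\le a^2+v\,\Phi_0'+Xa\,\Phi_1'+Yb\,\Phi_2',\tag{17}$$

which we verify in Appendix A. Multiply it by $\rho$. By Eq. (15),

$$\rho a^2=\rho va+\rho aX'/X=J^{ij}\big(\ln(H_i/G_i)\big)'-\lambda_iJ^{ii}(1/X)'.$$

Hence, on every edge of $\mathcal E$,

$$\rho(uv-u')^2\le\Theta',\qquad\Theta=J^{ij}\Big[\ln\frac{H_i}{G_i}+\Phi_0\Big]+\lambda_iJ^{ii}\Big[\Phi_1-\frac1X\Big]+\lambda_jJ^{jj}\Phi_2.\tag{18}$$

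#### 5. Summation over the network

We sum $\Theta(1^-)-\Theta(0^+)$ over $\mathcal E$. There are three kinds of endpoint.

*A hidden endpoint $\alpha$ of an edge $\{\alpha,y\}$.* Here $\ln(H_i/G_i)=\ln[h_i(\alpha)/g_i(\alpha)]-\ln F_{\alpha y}$. Apart from $-J^{ij}\ln F_{\alpha y}$, every term of $\Theta$ is a conserved current times a function of $\alpha$ alone. These terms cancel in the sum.

*The tail of an edge $(i,y)$.* Here $J^{jj}=0$ and $X\to\infty$. Near the endpoint we are in region I or IV, where $\Phi_0=\Phi_1=0$. Thus $\Theta(0^+)=-J^{ij}\ln F_{iy}$.

*The head of an edge $(x,j)$.* Here $J^{ii}=0$, $J^{ij}=R_{xj}>0$ and $Y\to\infty$. Near the endpoint we are in region III or IV, and $u,\Phi_2\to0$. The ratio $H_i/G_i=h_i(x)/[g_i(x)F_{xj}]$ is constant along the edge, and

$$Z\to Z_x=\lambda_i\lambda_j\,R^{ji}_{jx}/R_{xj}.$$

Therefore $\ln(H_i/G_i)=\ln[Z_x/(\lambda_i\lambda_j)]-\ln F_{jx}$ and $\lim\Phi_0\le f(Z_x)$, so that

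$$\Theta(1^-)\le-J^{ij}\ln F_{jx}+R_{xj}\big[Z_x-1-\ln(\lambda_i\lambda_j)\big].$$

Collecting terms, with $\sum_xR_{xj}=\dot n$ and $\sum_xR^{ji}_{jx}=\dot n'$, we obtain

$$\sum_{\mathcal E}\int_0^1\rho(uv-u')^2{\rm d}z\le\sum_{(x,y)\in\mathcal E}J^{ij}_{xy}\ln\frac{F_{xy}}{F_{yx}}+\lambda_i\lambda_j\dot n'-\dot n\big[1+\ln(\lambda_i\lambda_j)\big].$$

By Eqs. (2) and (3), the sum on the right equals $\dot n[S_{j|i}+\ln(\dot n/\dot n')]$. Since $\lambda_i\lambda_j=\varepsilon^2\dot n/\dot n'$,

$$\sum_{\mathcal E}\int_0^1\rho(uv-u')^2{\rm d}z\le\dot n\big[S_{j|i}+f(\varepsilon^2)\big].\tag{19}$$

Inserting Eqs. (13), (16) and (19) into Eq. (12) gives Eq. (6) with $\bar T_{ij}$ in place of $T_{ij}$. By Eq. (9), this completes the proof.

### D. Realizable dynamics without hidden dissipation

#### 1. Minimal dwell time

For $\langle\delta t\rangle_{j|i}>0$ we use the two dimensionless observables

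$$c=\frac{\operatorname{Var}_{j|i}(\delta t)}{\langle\delta t\rangle_{j|i}^2},\qquad r=\frac{T_{ij}}{\langle\delta t\rangle_{j|i}}.$$

The function

$$C(L)=\frac14\int_{-1}^1\!\int_{-1}^1{\rm e}^{-L|z_1-z_2|}\,{\rm d}z_1{\rm d}z_2=\frac{2L-1+{\rm e}^{-2L}}{2L^2}$$

decreases strictly from 1 to 0 as $L$ runs from 0 to $\infty$. We define

$$\Lambda(c)=\begin{cases}\sinh(L)/L\ \text{ with }C(L)=c,&0<c<1,\\ 1,&c\ge1.\end{cases}\tag{20}$$

If $S_{j|i}=0$, and in particular in any equilibrium network, then

$$T_{ij}>\bar T_{ij}\ge\Lambda(c)\,\langle\delta t\rangle_{j|i}.\tag{21}$$

For $c\ge1$ this is the stronger version of Eq. (6) at $\varepsilon=1$. For $c<1$ take $\varepsilon={\rm e}^{-L}$. Then $f(\varepsilon^2)=2L^2c$, and so

$$\bar T_{ij}/\langle\delta t\rangle_{j|i}\ge{\rm e}^{L}(1-Lc)=\sinh(L)/L.$$

As $c\to0$ we have $\Lambda(c)\sim\frac c2\,{\rm e}^{1/c-1/2}$. For instance, $c=0.1$ requires $r>600$, and $c=0.05$ requires $r>7\times10^6$. The three symmetries of Ref. [6] place no restriction on $r$, so they do not imply Eq. (21).

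#### 2. Extremal links

We now show that $\Lambda$ is optimal. Given $t>0$, $c>0$, $\xi\in\mathbb R$ and $\kappa_\pm>0$, we construct a finite link between $i$ and $j$ with the following properties:

- **(a)** All its transition paths $i\to j$ have affinity $\ln(\kappa_+/\kappa_-)$.
- **(b)** Transitions start at rate $\kappa_+$ in microstate $i$ and at rate $\kappa_-$ in microstate $j$.
- **(c)** In both directions, $\delta t$ has mean $t$ and variance $ct^2$.
- **(d)** Per transition, returning excursions into the link take mean time $tM{\rm e}^{-\xi}$ from $i$ and $tM{\rm e}^{\xi}$ from $j$. The factor $M$ does not depend on $\xi$ or $\kappa_\pm$ and can be made arbitrarily close to $\Lambda(c)$.

We parametrize a chain by its committor, as is done for diffusions in Ref. [20]. Take hidden states $\alpha=1,\dots,N$, with $0\equiv i$ and $N+1\equiv j$. For $\ell>0$ let

$$\xi_\alpha=\xi+\frac{(2\alpha-1-N)\ell}{N},\qquad h_\alpha=\frac1{1+{\rm e}^{-\xi_\alpha}},\qquad\mu_\alpha=\frac{t}{Nh_\alpha(1-h_\alpha)},$$

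with $h_0=0$ and $h_{N+1}=1$. The rates are

$$w_{\alpha\to\alpha\pm1}=\frac1{\mu_\alpha|h_{\alpha\pm1}-h_\alpha|},\qquad w_{i\to1}=\frac{\kappa_+}{h_1},\qquad w_{j\to N}=\frac{\kappa_-}{1-h_N}.\tag{22}$$

Appendix B shows that (a) and (b) hold, that the mean transition time is $t$, and that the relative variance and the factor $M$ are

$$c_N(\ell)=\frac1{N^2}\sum_{\alpha,\beta}{\rm e}^{-|\xi_\alpha-\xi_\beta|},\qquad M=\frac{\sinh\ell}{N\sinh(\ell/N)}\le\frac{\sinh\ell}{\ell}.\tag{23}$$

Let $c=C(L)<1$ and fix any $\ell_0>L$. As $N\to\infty$, $c_N(\ell_0)\to C(\ell_0)<c$. At fixed $N$, $c_N(\ell)\to1$ as $\ell\to0$. For large $N$ there is thus an $\ell<\ell_0$ with $c_N(\ell)=c$ exactly. It has $M\le\sinh(\ell_0)/\ell_0$, while Eq. (21) gives $M\ge\Lambda(c)$. Taking $\ell_0$ close to $L$ establishes (c) and (d).

For $c\ge1$ put $\omega=2/(1+c)$. Use a chain with $N=1$, mean time $t/\omega$ and rates $\omega\kappa_\pm$, in parallel with direct jumps of rates $(1-\omega)\kappa_\pm$. This gives (a)–(d) with $M=1$.

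#### 3. A necessary and sufficient condition

Prescribe a connected graph of milestones, splitting probabilities that are positive in both directions on its edges, and mean dwell times $\langle\tau\rangle_i>0$. For each edge prescribe a mean transition time $t_{ij}=t_{ji}\ge0$ and, if it is positive, a relative variance $c_{ij}=c_{ji}>0$. Define the symmetric matrix

$$B_{ij}=t_{ij}\,\Lambda(c_{ij})/T_{ij}\tag{24}$$

on edges with $t_{ij}>0$, and set all other entries to zero. We show that **these data are realized exactly by a finite network in the class of Ref. [6] if and only if the largest eigenvalue of $\mathbf B$ is smaller than one.**

To prove necessity, let $\eta_{ij}$ be $Q_i/(\dot n_i\langle\tau\rangle_i)$ evaluated for the pair $i,j$. By (i), the sets $\mathcal H$ of different pairs are disjoint, so Eq. (8) gives $\sum_j\eta_{ij}<1$. By (ii) and Eq. (21), $\sqrt{\eta_{ij}\eta_{ji}}=\bar T_{ij}/T_{ij}\ge B_{ij}$. For any real vector $\boldsymbol d\ne0$ it follows that

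$$\sum_{i,j}B_{ij}d_id_j\le\frac12\sum_{i,j}\big(\eta_{ij}d_i^2+\eta_{ji}d_j^2\big)<\sum_id_i^2 .$$

To prove sufficiency, note that $\boldsymbol d=\sum_{n\ge0}\mathbf B^n(1,\dots,1)^\top$ is positive and satisfies $(\mathbf B\boldsymbol d)_i<d_i$. On each edge with $t_{ij}>0$ place an extremal link with

$${\rm e}^{-\xi_{ij}}=\frac{d_j}{d_i}\sqrt{\frac{\langle\tau\rangle_i\,\phi_{i|j}}{\langle\tau\rangle_j\,\phi_{j|i}}},$$

which is consistent because $\xi_{ji}=-\xi_{ij}$. Then

$$\tau_i^0\equiv\langle\tau\rangle_i-\sum_j\phi_{j|i}t_{ij}M_{ij}{\rm e}^{-\xi_{ij}}=\langle\tau\rangle_i\Big[1-\sum_j\frac{M_{ij}}{\Lambda(c_{ij})}\frac{B_{ij}d_j}{d_i}\Big]$$

is positive once each $M_{ij}$ is close enough to $\Lambda(c_{ij})$. Choose $\kappa_+=\phi_{j|i}/\tau_i^0$ and $\kappa_-=\phi_{i|j}/\tau_j^0$. On edges with $t_{ij}=0$, use these as direct rates.

By (b), the splitting probabilities are as prescribed, and the mean time spent in microstate $i$ per dwell period is $\tau_i^0$. By (d), returning excursions supply the rest of $\langle\tau\rangle_i$. Property (c) gives the transition moments, and (a) places the network in the required class. This completes the proof.

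### E. Inference of hidden dissipation

Solving Eq. (6) for the hidden entropy production gives

$$S_{j|i}\ge\hat S(c,r)\equiv\sup_{\varepsilon>0}\Big[\frac2c\,(1-\varepsilon r)_+^2-f(\varepsilon^2)\Big],\tag{25}$$

where $(\cdot)_+$ denotes the positive part. We set $\hat S=0$ for instantaneous transitions.

The choices of $\varepsilon$ in Sec. D 1 show that $\hat S>0$ whenever $r<\Lambda(c)$. For $r>\Lambda(c)$, Sec. D 3 provides a two-milestone equilibrium network with the same $c$ and $r$, so no positive bound exists there. For $c\le1\le r$, the choice $\varepsilon=c/(2r)$ gives the simple form

$$S_{j|i}\ge\frac2c-1-2\ln\frac{2r}{c}.\tag{26}$$

Let $D_{j|i}$ be the relative entropy of the normalized transition-time law of $i\to j$ with respect to that of $j\to i$. A state sequence and its reverse have the same duration law, so data processing gives $S_{j|i}\ge D_{j|i}$. Together with Eq. (4),

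$$\dot\sigma\ge\dot\sigma_{\rm mil}+\sum_{i\ne j}\dot n_{j|i}\max\big\{D_{j|i},\ \hat S(c_{j|i},r_{j|i})\big\}.\tag{27}$$

The first term is the estimator of Ref. [6]. Adding only the $D_{j|i}$ gives the time-resolved estimator of Refs. [8,9] for this observation scheme. Equation (27) is never smaller than either.

The new term is nearly optimal. For $c=C(L)<1$ and $r<\Lambda=\Lambda(c)$,

$$2\ln\frac\Lambda r-\frac1{4L^2r^2}\ \le\ \hat S(c,r)\ \le\ \inf S_{j|i}\ \le\ 2\ln\frac\Lambda r,\tag{28}$$

where the infimum runs over all finite networks with the given $c$ and $r$. As $c\to0$ at fixed $r$, the leading term grows like $2/c$, while the remainder decays like $c^2/(4r^2)$.

For the first inequality take $\varepsilon={\rm e}^{-L}\Lambda/r$, which is smaller than $1/(2Lr)$. Then $1-\varepsilon r=Lc$, and the bracket in Eq. (25) equals $2\ln(\Lambda/r)+{\rm e}^{-2L}-\varepsilon^2$. The last inequality follows from the first example below.

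### F. Examples

Both examples have two milestones, 1 and 2, in each of which transitions start at total rate $\kappa$. Hence $\dot n_{2|1}=\dot n_{1|2}=\dot n$ and $\dot\sigma_{\rm mil}=0$. We fix $c<1$ and $r<\Lambda(c)$.

#### 1. A hidden chain in parallel with a direct jump

Take an extremal chain with parameters $t,c_0$ and rates $\kappa_+=(1-\eta)\kappa$, $\kappa_-=\vartheta\kappa$, where $0<\eta,\vartheta<1$. Add the direct rates $w_{1\to2}=\eta\kappa$ and $w_{2\to1}=(1-\vartheta)\kappa$. Choose $\xi$ so that the two mean dwell times coincide. For the transition $1\to2$, properties (a)–(d) give

$$c=\frac{1+c_0}{1-\eta}-1,\qquad r=\frac1{\kappa(1-\eta)t}+M\sqrt{\frac{\vartheta}{1-\eta}},$$

$$S_{2|1}=(1-\eta)\ln\frac{1-\eta}{\vartheta}+\eta\ln\frac{\eta}{1-\vartheta}.$$

Fix $\vartheta<r^2/\Lambda(c)^2$. For small $\eta$ and $M$ close to $\Lambda(c_0)$, we can match $c$ and $r$ exactly by choosing $c_0$ and $\kappa$. As $\eta\to0$, $S_{2|1}\to-\ln\vartheta$. Letting $\vartheta$ approach $r^2/\Lambda(c)^2$ completes the proof of Eq. (28).

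#### 2. Two hidden paths with a time-symmetric record

Take an extremal chain with parameters $t,c$ and

$$\kappa_\pm=\frac{\kappa}{1+{\rm e}^{\mp A}},\qquad\xi=\frac A2,\qquad A>0.$$

Add in parallel its mirror image under $1\leftrightarrow2$. The two chains form a hidden cycle of affinity $2A$.

By symmetry, $\pi_1=\pi_2$ and $K_{2|1}(t)=K_{1|2}(t)$. The entire observed record is therefore statistically invariant under time reversal, and every estimator based on its irreversibility vanishes. Returning excursions stay within one chain and produce no entropy. Properties (a)–(d) give, in both directions,

$$r=\frac1{\kappa t}+\frac{M}{\cosh(A/2)},\qquad\frac{\dot\sigma}{2\dot n}=A\tanh\frac A2<2\ln\Big(2\cosh\frac A2\Big).$$

Choose $M$ close to $\Lambda(c)$ and $\cosh(A/2)$ slightly above $M/r$, and match $r$ by choosing $\kappa$. For any $\delta>0$, Eq. (28) then shows that we can achieve

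$$\hat S(c,r)\le\frac{\dot\sigma}{2\dot n}\le\hat S(c,r)+\ln4+\frac1{4L^2r^2}+\delta.\tag{29}$$

As $c\to0$ at fixed $r$, the fraction of the total dissipation recovered by Eq. (27) thus tends to one.

It is instructive to compare with the two sojourn-time bounds, applied to the hidden set. The bound of Ref. [11] is informative only if the sojourns have a coefficient of variation below one. Attach to each milestone a hidden dead end with entry rate $w$ and exit rate $w^2$. This leaves the transition paths unchanged and adds only $1/(\kappa w)$ to the mean dwell time. As $w\to\infty$, the number of sojourns per transition diverges, while their summed first and second moments converge. Their coefficient of variation therefore diverges and that bound vanishes, whereas Eq. (29) persists.

The bound of Ref. [12] is four times the sojourn frequency times the least relative entropy of the sojourn density with respect to a completely monotone density. Returning excursions here have completely monotone densities, since each chain is reversible. Replace the transition-time density $\psi$ in the mixture by an exponential of the same mean. Convexity of relative entropy then shows that this bound is at most $8\dot n[1+\ln(t\max\psi)]$.

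The transition time of a chain is a sum of independent exponentials, so $\psi$ is log-concave. A log-concave density never exceeds its inverse standard deviation [21]. The bound of Ref. [12] is thus at most $2\dot n[4+2\ln(1/c)]$, whereas Eq. (27) grows like $2\dot n\cdot2/c$.

## II. Conclusion

The dwell and transition times of a milestoned Markov-jump process are independent random variables, but their laws are tied together by Eq. (6), for any hidden topology and driving. Without hidden dissipation, the inequality gives the exact minimal dwell time compatible with a given precision of the transition time. In the class of Ref. [6], it leads to a necessary and sufficient condition for realizability. With hidden dissipation, it adds a nearly optimal term to the milestoning estimator. This term needs only splitting probabilities and low moments, and it can be positive for a time-symmetric record.

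The results have three limitations. The estimator requires the departure times from milestones as well as the arrival times. The realizability criterion does not prescribe dwell-time variances or full distributions. Finally, Eq. (28) determines the least hidden dissipation only up to its remainder, which is not small if transitions last much longer than dwell periods.

## Appendix A: Proof of the pointwise inequality

Write $p=-X'/X$ and $q=Y'/Y$. Then $a=v-p$, $b=v-q$ and $(\ln Z)'=q-p=a-b$. Let $\Delta$ be the right side of Eq. (17) minus its left side. We show that $\Delta\ge0$ in each region.

**Region I.** Here $u=1/(2X)-Y/2$, so $uv-u'=(a/X-Yb)/2$. Also $\Phi_2'=b-a$. Thus

$$\begin{aligned}\Delta&=a^2+Yb(b-a)-\tfrac14(a/X-Yb)^2\\&=\Big(1-\frac1{4X^2}\Big)a^2-Y\Big(1-\frac1{2X}\Big)ab+Y\Big(1-\frac Y4\Big)b^2.\end{aligned}\tag{A1}$$

Since $X\ge1\ge Y$, we have $\Delta\ge\frac34(a^2+Yb^2)-\sqrt Y|ab|\ge0$.

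**Region II.** Put $E=(1-X/2)a-Yb/2$. Then $uv-u'=(1-X)p+E$, and

$$\Phi_0'=(1-X)^2p,\qquad X\Phi_1'=(1-X)p,\qquad\Phi_2'=Xp-q=-(1-X)p+b-a.$$

Using $v=p+a$, we find

$$v\Phi_0'+Xa\Phi_1'+Yb\Phi_2'=(1-X)^2p^2+2(1-X)pE+Yb(b-a).$$

Therefore

$$\Delta=a^2+Yb(b-a)-E^2=Xa^2+Yb^2-\tfrac14(Xa+Yb)^2.$$

This is non-negative because $(Xa+Yb)^2\le(X+Y)(Xa^2+Yb^2)$ and $X+Y\le2$.

**Region III.** Here $u=1/(2Y)-X/2$, so $uv+u'=(b/Y-Xa)/2$. In the identity

$$(uv-u')^2=(uv+u')^2-2v(u^2)',$$

the last term matches the contribution of $-2u^2$ to $v\Phi_0'$. The remaining derivatives are

$$[f(Z)]'=(1-Z)(b-a),\qquad X\Phi_1'=p-Zq+X(a-b),\qquad Y\Phi_2'=Zp-q.$$

Substituting $p=v-a$ and $q=v-b$, all terms containing $v$ cancel:

$$v[f(Z)]'+Xa\Phi_1'+Yb\Phi_2'=b^2-a^2+Xa(a-b).$$

Hence $\Delta=b^2+Xa(a-b)-\frac14(b/Y-Xa)^2$. This is Eq. (A1) with $(X,a)$ and $(Y,b)$ exchanged, and it is non-negative since $Y\ge1\ge X$.

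**Region IV.** Here $\Delta=a^2\ge0$.

## Appendix B: Moments of the extremal chain

With the rates (22), $h_\alpha$ is harmonic and is therefore the probability of reaching $j$ before $i$. This gives (b). The product of forward-to-backward rate ratios along the chain telescopes to $\kappa_+/\kappa_-$, which gives (a).

The mean time spent in $\beta$ before absorption, starting from $\alpha$, is

$$\mathcal G_{\alpha\beta}=h_{\min(\alpha,\beta)}\big(1-h_{\max(\alpha,\beta)}\big)\mu_\beta ,$$

as substitution into the backward equation confirms. There are on average $1/h_1$ entries from $i$ per transition $i\to j$. Together they spend the time $\mathcal G_{1\beta}/h_1=(1-h_\beta)\mu_\beta$ in $\beta$.

A fraction $h_\beta$ of this time, namely $t/N$, belongs to the transition path. The remainder, $(t/N){\rm e}^{-\xi_\beta}$, belongs to returning excursions. Summing over $\beta$ gives $\langle\delta t\rangle=t$ and the returning time $tM{\rm e}^{-\xi}$, with $M$ as in Eq. (23).

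Counting ordered pairs of instants on a transition path gives the second moment,

$$\begin{aligned}\langle\delta t^2\rangle&=2\sum_{\alpha,\beta}(1-h_\alpha)\mu_\alpha\,\mathcal G_{\alpha\beta}\,h_\beta=\frac{2t^2}{N^2}\sum_{\alpha,\beta}\min\{1,{\rm e}^{\xi_\beta-\xi_\alpha}\}\\&=t^2+\frac{t^2}{N^2}\sum_{\alpha,\beta}{\rm e}^{-|\xi_\alpha-\xi_\beta|}.\end{aligned}$$

This is the first part of Eq. (23). The results for the opposite direction follow by replacing $\xi_\alpha$ with $-\xi_\alpha$.
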